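# Formality of the Hochschild calculus for local complete intersections, and a Gorenstein counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgushev, Tamarkin and Tsygan proved that on a smooth variety in characteristic zero the homotopy calculus of Hochschild cochains and chains is quasi-isomorphic to the Cartan calculus. We prove this, with derived polyvector fields and forms, for every local complete intersection. More generally, we prove it for bounded derived schemes and Deligne–Mumford stacks with perfect cotangent complex. We also find a Chern character obstruction for other singularities. It shows that formality fails, already for cochains, on a normal Gorenstein toric variety with one singular point.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero and gradings are cohomological. A *calculus* consists of a dg Gerstenhaber algebra $V$, with bracket of degree $-1$, and a complex $W$ with operators $i_v$ ($v\in V$) and an operator $\delta$ of degree $-1$. With $l_v=[\delta,i_v]$, the axioms are
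$$\delta^2=0,\qquad i_{uv}=i_ui_v,\qquad [i_u,l_v]=i_{[u,v]}.$$
No unit is required. Polyvector fields and forms give the Cartan calculus. Hochschild cochains and chains $(C^\bullet,C_\bullet)$ form a homotopy calculus, once one chooses a formality map $\varphi$ for the Kontsevich–Soibelman operad (§2.1).

### Previous results

* Dolgushev, Tamarkin and Tsygan [DTT2, Theorem 5] proved that the two structures are quasi-isomorphic on a smooth variety. Willwacher [Wi] gave explicit formulas in the smooth case. Calaque, Rossi and Van den Bergh [CRV] proved the smooth comparison of precalculi in the derived category, using the Hochschild–Kostant–Rosenberg (HKR) maps twisted by $\mathrm{td}^{1/2}$.
* For cochains alone, Hinich and Lemberg [HL] treated smooth dg algebras. Pridham [Pr] treated derived stacks with perfect cotangent complex, using an even associator.
* For $C^\infty$ dg manifolds, Liao, Stiénon and Xu [LSX] recently proved an isomorphism of calculi on cohomology. Their chain-level statement concerns the $L_\infty$-algebra and $L_\infty$-module structures.
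* The negative results known to me concern infinitely many variables [Sh] or non-reduced finite-dimensional algebras ([Ma]; see also [Pr]).

To my knowledge, formality of the full homotopy calculus has been proved only in the smooth case.

### New results

**Theorem A.** *Let $(X,\mathcal O)$ be a derived scheme or a derived Deligne–Mumford stack over $k$. Assume that $\mathcal O$ is locally cohomologically bounded and that the cotangent complex $\mathbb L$ is perfect. Then, for every choice of $\varphi$, the sheaf of homotopy calculi $(C^\bullet,C_\bullet)$ is quasi-isomorphic to the derived Cartan calculus*
$$(G,M)=\Big(\bigoplus_{p\ge0}R\mathcal Hom_{\mathcal O}(\Lambda^p\mathbb L,\mathcal O)[-p],\ \ \bigoplus_{p\ge0}\Lambda^p\mathbb L[p]\Big).$$
*The same holds for the ordinary Hochschild complexes of a commutative dg algebra in degrees $\le0$ with bounded cohomology and perfect cotangent complex.*

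*The equivalence splits the HKR filtrations. Given the splitting on cochains, the splitting on chains is unique, in the sense of Proposition 6.*

For stacks, sheaves live on the small étale site. The theorem covers all local complete intersection (lci) schemes, reduced or not, and all quasi-smooth derived schemes. For smooth varieties it is the theorem of [DTT2]. Taking hypercohomology extends the existence part of Căldăraru's conjecture to singular schemes.

**Corollary.** *For an lci scheme $X$ of finite type over $k$ there is an isomorphism of calculi*
$$\big(HH^*(X),HH_{-*}(X)\big)\cong\Big(\bigoplus_p\mathrm{Ext}^{*-p}_X(\Lambda^p\mathbb L,\mathcal O),\ \bigoplus_p\mathbb H^{*+p}(X,\Lambda^p\mathbb L)\Big).$$

The next theorem shows that "lci" cannot be weakened to "Gorenstein".

**Theorem B.** *Let $k$ be algebraically closed. Let $X$ be an integral affine Cohen–Macaulay variety of dimension $n\ge3$ with finitely many singular points. Suppose that its smooth locus $U$ has trivial canonical bundle and that*
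$$\mathrm{ch}_2(T_U)\wedge\beta\ne0\quad\text{for some }\beta\in H^{n-3}(U,\Omega_U^{n-2}).$$
*Then, for every $\varphi$, the sheaves $C^\bullet$ and $G$ on $X$ are not quasi-isomorphic as homotopy Gerstenhaber algebras. In particular, the conclusion of Theorem A fails for $X$.*

*The variety of $3\times3$ matrices of rank at most one satisfies these hypotheses.*

Theorem B excludes all quasi-isomorphisms, whether or not they respect filtrations.

On cochains we adapt the resolution of [DTT1], as was done for smooth dg algebras in [HL]. The use of weights and of the Rees construction follows [Pr]. Viewing chains as a module over an enveloping algebra follows [DTT2]. The argument for chains in [DTT2] uses a Morita equivalence with $\mathcal D_X$ and the fact that $\mathcal O_X$ sits in degree zero. We replace it by a vanishing statement for weights, Lemma 5. We do not identify the equivalence of Theorem A with a Todd twist.

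## 2. Preliminaries

### 2.1. Homotopy calculi

Let $\mathbf{calc}$ be the two-coloured operad of calculi, and put $\mathcal P=\mathrm{Cobar}(\mathrm{Bar}(\mathbf{calc}))$. A homotopy calculus is a $\mathcal P$-algebra.

The operad $\mathbf{KS}$ acts on normalized Hochschild cochains and chains. Its operations are linear combinations of planar compositions of the inputs, the product and the unit. We fix any morphism $\varphi:\mathcal P\to\mathbf{KS}$ inducing the usual operations on cohomology. For its existence see [KS], [DTT2, Corollary 1] and [Wi].

We use the bar–cobar rectification of [DTT2, §6.4]:
$$\rho(V,W)=\mathbb F_{\mathbf{calc}}\big(\mathbb F_{\mathrm{Bar}(\mathbf{calc})}(V,W)\big).$$
It is a functor from $\mathcal P$-algebras to calculi with the following standard properties.

* Its first component $\rho V$ depends only on $V$. Its second component is additive in $W$.
* There is a natural quasi-isomorphism of complexes $\iota:(V,W)\to\rho(V,W)$, which commutes with the operations up to natural homotopy.
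* For a strict calculus, the counit $\rho(V,W)\to(V,W)$ is a morphism of calculi left inverse to $\iota$.

Two sheaves of homotopy calculi are *quasi-isomorphic* if their rectifications are joined by a zigzag of quasi-isomorphisms of sheaves of calculi. The same definition applies to homotopy Gerstenhaber algebras.

In a *weight-graded* calculus, the differential, the product and $i$ have weight $0$. The bracket, $l$ and $\delta$ have weight $-1$. Subscripts denote weights, and $E\langle j\rangle_p=E_{p-j}$.

### 2.2. Enveloping algebras

For a dg Gerstenhaber algebra $P$, let $Y(P)$ be the unital dg algebra generated by the $i_v$ and $\delta$, subject to the axioms of a calculus. Thus calculi $(P,W)$ are the same as $Y(P)$-modules $W$. Let $Y_0(P)$ be the subalgebra generated by the $i_v$ and $l_v$; see [DTT2, §6.1]. The commutative algebra $P_+=k\oplus P$ maps to $Y_0(P)$ through $i$.

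Call a sheaf $P$ *semifree* if its underlying graded Gerstenhaber algebra is free and the stalks of $P_+$ are cofibrant commutative dg algebras. The algebras $\rho V$ are semifree: attach the commutative generators in order of the number of letters from $V$ that they contain.

**Lemma 1.** *Let $P$ be semifree.*

1. *$Y(P)$ is K-flat as a right $P_+$-module.*
2. *A quasi-isomorphism of semifree algebras induces quasi-isomorphisms on $Y$ and $Y_0$.*
3. *Let $U$ be smooth and let $P\to\mathcal O_U$ be a quasi-isomorphism, where $\mathcal O_U$ has zero bracket. Then $Y_0(P)\to Y_0(\mathcal O_U)=k\times\bigoplus_p\Omega^p_U[p]$ is a quasi-isomorphism.*
4. *If $P$ is weight-graded with free generators of weight $\le1$, then, as a graded right $P_+$-module, $Y(P)=K\otimes P_+$ with $K$ in weights $\le0$.*

*Proof.* Forgetting differentials, $P_+=\mathrm{Sym}(\mathfrak g)$, where $\mathfrak g$ is the free shifted Lie algebra on the generators. The defining relations identify $Y(P)$ with the enveloping algebra of the graded Lie algebra $i_{\mathfrak g}\oplus l_{\mathfrak g}\oplus k\delta$.

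In (4), $\mathfrak g$ has weights $\le1$, so $l_{\mathfrak g}\oplus k\delta$ has weights $\le0$. The Poincaré–Birkhoff–Witt theorem gives (4).

Filter by giving $i,l,\delta$ the orders $0,1,2$. The same theorem gives
$$\mathrm{gr}\,Y_0(P)=\mathrm{Sym}_{P_+}(\Omega^1_{P_+}[1]),\qquad \mathrm{gr}\,Y(P)=\mathrm{gr}\,Y_0(P)\otimes k[\delta]/(\delta^2).$$
On stalks, $\Omega^1_{P_+}$ is a cofibrant module representing the cotangent complex. This proves (1)–(3). ∎

### 2.3. The two sheaves of calculi

Let $(X,\mathcal O)$ be as in Theorem A, but do not yet assume that $\mathbb L$ is perfect. We treat an algebra as a sheaf on a point.

Give complexes of sheaves of $k$-vector spaces the injective model structure. Its cofibrations are the injections, and its fibrant objects are the K-injective complexes of injective sheaves. It is monoidal because $\otimes_k$ is exact. It transfers to sheaves of unbounded commutative dg algebras, since the acyclicity condition for transfer can be checked on stalks and holds there in characteristic zero.

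For a fibrant algebra $\mathcal A$ weakly equivalent to $\mathcal O$, put $\bar{\mathcal A}=\mathcal A/k$ and
$$C^\bullet(\mathcal A)=\prod_{m\ge0}\mathcal Hom_k(\bar{\mathcal A}^{\otimes m},\mathcal A)[-m],\qquad C_\bullet(\mathcal A)=\bigoplus_{m\ge0}\mathcal A\otimes\bar{\mathcal A}^{\otimes m}[m].$$
This is a sheaf of $\mathbf{KS}$-algebras. It represents $R\mathcal Hom_{\mathcal O\otimes\mathcal O}(\mathcal O,\mathcal O)$ and $\mathcal O\otimes^L_{\mathcal O\otimes\mathcal O}\mathcal O$. On a point every algebra is fibrant, so we recover the ordinary Hochschild complexes.

**Lemma 2.** *Up to quasi-isomorphism, this $\mathbf{KS}$-algebra does not depend on $\mathcal A$. On a smooth variety it is quasi-isomorphic to $(D,C_\bullet(\mathcal O))$, where $D$ is the sheaf of normalized polydifferential operators. It is also quasi-isomorphic to the pair used in [DTT2].*

*Proof.* For an algebra map $h:\mathcal A\to\mathcal B$, let $C^\bullet(h)$ consist of pairs of cochains $(x,y)$ with $hx=yh^{\otimes m}$ in each arity $m$. There are maps of $\mathbf{KS}$-algebras
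$$(C^\bullet(\mathcal A),C_\bullet(\mathcal A))\leftarrow(C^\bullet(h),C_\bullet(\mathcal A))\to(C^\bullet(\mathcal B),C_\bullet(\mathcal B)).$$

Suppose $h$ is a trivial fibration between fibrant algebras. In arity $m$, the complex $C^\bullet(h)$ is the fibre product of a trivial fibration and a weak equivalence over $\mathcal Hom(\bar{\mathcal A}^{\otimes m},\mathcal B)$, and all these objects are fibrant. So both projections are quasi-isomorphisms on sections in each arity, hence on product totalizations. The map on chains is a quasi-isomorphism by the length filtration. Any two fibrant models are joined by a zigzag of such maps $h$.

In the smooth case, take a fibrant replacement $h:\mathcal O\to\mathcal B$ and require $x$ to be polydifferential. The projection to $D$ is a trivial fibration in each arity. The other projection is a quasi-isomorphism because both sides compute $R\mathcal Hom_{\mathcal O}(C_\bullet(\mathcal O),\mathcal O)$, by HKR. Finally, the map from $C_\bullet(\mathcal O)$ to the polyjets of [DTT2] is a quasi-isomorphism, again by HKR. ∎

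From now on, choose $\mathcal A$ to be fibrant and also a *cell algebra*. This means that it is a transfinite composite of pushouts of maps $\mathrm{Sym}(E)\to\mathrm{Sym}(E')$ with $E\subset E'$. Its stalks are cofibrant and are free as graded algebras. For $p\ge0$ put
$$M_{-p}=\mathrm{Sym}^p_{\mathcal A}(\Omega^1_{\mathcal A}[1]),\qquad G_p=\mathcal Hom_{\mathcal A}(M_{-p},\mathcal A).$$
The wedge product, Schouten bracket, contraction and de Rham differential make $(G,M)=(\bigoplus G_p,\bigoplus M_{-p})$ a weight-graded calculus. This is the derived Cartan calculus of Theorems A and B. Both theorems hold for every choice of $\mathcal A$.

The Hochschild complexes are bicomplexes. Write $\tau_{\le p}$ for good truncation *in the Hochschild direction*, with chains in Hochschild degrees $\le0$. These truncations form the HKR filtrations. Let
$$\mu:C_\bullet\to M,\qquad a_0\otimes\dots\otimes a_p\mapsto\tfrac1{p!}\,a_0\,da_1\cdots da_p.$$

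**Lemma 3.**

1. *$M_{-p}\simeq\Lambda^p\mathbb L[p]$ and $G_p\simeq R\mathcal Hom_{\mathcal A}(M_{-p},\mathcal A)$.*
2. *The cohomology of $(C^\bullet,C_\bullet)$ in the Hochschild direction is the calculus $(G,M)$, with weight equal to Hochschild degree.*
3. *The maps $\mu:\tau_{\le p}C_\bullet\to\bigoplus_{q\le p}M_q$ and $\bigcup_p\tau_{\le p}C^\bullet\to C^\bullet$ are quasi-isomorphisms.*

*Proof.* Call an $\mathcal A$-module *cellular* if it is the union of a continuous well-ordered chain of submodules with successive quotients of the form $\mathcal A\otimes E$. The module $C_\bullet$ and its terms are cellular. The cell structure of $\mathcal A$ makes $\Omega^1_{\mathcal A}$ cellular. This filtration splits on graded stalks, so it makes each $M_{-p}$ cellular too.

In graded modules we have $\mathrm{Ext}^{>0}_{\mathcal A}(\mathcal A\otimes E,\mathcal A)=\mathrm{Ext}^{>0}_k(E,\mathcal A)=0$, on every open set. By transfinite induction, $\mathrm{Ext}^{>0}_{\mathcal A}(F,\mathcal A)=0$ for cellular $F$. Moreover, $\mathrm{Hom}_{\mathcal A}(F,\mathcal A)$ is the limit of a continuous tower of surjections whose kernels are $\mathrm{Hom}_k(E,\mathcal A)=R\mathrm{Hom}_k(E,\mathcal A)$. Comparing with the corresponding tower for an injective resolution of the module $\mathcal A$ shows that it computes $R\mathrm{Hom}_{\mathcal A}(F,\mathcal A)$. Since the stalks of $\mathcal A$ are cofibrant, (1) follows.

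By HKR for free graded algebras, the cone of $\mu$ is exact in the Hochschild direction. It is bounded above in that direction, and its terms are acyclic for $\mathcal Hom_{\mathcal A}(-,\mathcal A)$. Its dual is therefore exact. Since $C^\bullet=\mathcal Hom_{\mathcal A}(C_\bullet,\mathcal A)$, the cohomology is $(G,M)$. The usual antisymmetrization formulas identify the operations. This proves (2).

On stalks, HKR for cofibrant dg algebras says that $\mu$ is a quasi-isomorphism of total complexes. Indeed, both sides take cell attachments to homotopy pushouts, commute with filtered colimits, and agree on free algebras. By (2), $\mu$ is also a quasi-isomorphism on $C_\bullet/\tau_{\le p}C_\bullet$, which has finitely many columns. This gives the first claim of (3).

By cellularity, $\mu^\vee:\mathcal Hom_{\mathcal A}(M,\mathcal A)\to C^\bullet$ is a quasi-isomorphism. So is $G\to\mathcal Hom_{\mathcal A}(M,\mathcal A)$, because $\bigoplus_{p\ge j}M_{-p}$ has cohomology in degrees $\le-j$ and $\mathcal O$ is locally bounded. By (2), $\mu^\vee$ maps $\bigoplus_{q\le p}G_q$ quasi-isomorphically to $\tau_{\le p}C^\bullet$. The second claim follows. ∎

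## 3. A splitting principle

In this section $(G,M)$ is any weight-graded sheaf of calculi in which $G$ has a unit acting as the identity on $M$, and which satisfies two conditions:

* **(C1)** $G_p=0$ for $p<0$, and multiplication gives quasi-isomorphisms $L\mathrm{Sym}^p_{G_0}G_1\to G_p$ for $p\geq 1$.
* **(C2)** $M_p=0$ for $p>0$, and contraction gives quasi-isomorphisms $M_{-p}\to R\mathcal Hom_{G_0}(G_p,M_0)$ for $p\ge0$.

If $\mathbb L$ is perfect, the derived Cartan calculus satisfies both, by Lemma 3(1). This is our only use of perfectness.

### 3.1. A resolution generated in weights at most one

Let $\mathfrak h=\mathrm{coLie}(G[1])$ be the Harrison coalgebra. The Koszul bar construction of the Gerstenhaber algebra $G$ is $\mathrm{Sym}^{\ge1}(\mathfrak h[1])[-2]$. Its monomials are symmetric products of *blocks*. A block is a word in letters from $G$, taken modulo shuffles.

As in [DTT1], set
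$$\Xi=\mathrm{Sym}^{\ge1}(\mathfrak h_{\le1}[1])[-2].$$
Thus all letters lie in $G_0$ or $G_1$, and each block has at most one letter from $G_1$. This is a dg subcoalgebra, since bracketing two blocks of weight $\le1$ gives a block of weight $\le1$.

Let $Q$ be the cobar construction of $\Xi$. It is the free Gerstenhaber algebra on $\Xi$, and it is semifree by the same argument as for $\rho V$. A generator with $r$ blocks, whose letters have total weight $a$, has weight
$$a+1-r\le1.$$
There is a canonical weight-preserving map $Q\to G$. It is the identity on one-letter generators and zero on the others.

**Lemma 4.** *The map $Q\to G$ is a quasi-isomorphism.*

*Proof.* Work on stalks. A monomial of $Q$ is a product of $c$ Lie words in the generators. Let $b\ge c$ be its total number of blocks. The differential has five parts:

* $d_0$ is the internal differential.
* $d_1$ multiplies two letters of a block.
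* $d_2$ merges two blocks using the bracket of $G$.
* $d_3$ splits the blocks of a generator into two groups and takes the free bracket.
* $d_4$ splits a block by the cobracket and takes the free product. It raises both $b$ and $c$ by one.

None of these increases $b-c$. So the monomials with $b=c$ span a subcomplex
$$Q'=\mathrm{Sym}^{\ge1}(\mathfrak h_{\le1}[-1]),$$
which is the commutative cobar construction of $\mathfrak h_{\le1}$.

Filter $Q'$ and $Q$ by the number of letters. This filtration is bounded below and exhaustive, and passing to the associated graded removes $d_1$ and $d_2$. For a fixed number of letters, the finite filtration by $c$ removes $d_4$. With the remaining differential $d_0+d_3$, the Lie words form the cobar construction of the cofree cocommutative coalgebra on the blocks. By Koszul duality of $\mathrm{Com}$ and $\mathrm{Lie}$ [LV], the inclusion of single blocks into this complex is a quasi-isomorphism. Hence $Q'\to Q$ is a quasi-isomorphism.

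In weights $0$ and $1$, $Q'$ coincides with the full commutative bar–cobar resolution of $G$. So $B=k\oplus Q'_0$ resolves $k\oplus G_0\cong k\times G_0$, and $Q'_1$ resolves $G_1$. The $B$-module $Q'_1$ is cofibrant, by the filtration by the number of letters. For $p\ge1$, condition (C1) now gives
$$Q'_p=\mathrm{Sym}^p_B(Q'_1)\simeq L\mathrm{Sym}^p_{G_0}G_1\simeq G_p.\qquad∎$$

### 3.2. Vanishing and splitting

Let $\mathcal D$ be the derived category of sheaves of weight-graded dg $Y(Q)$-modules. In this subsection, $R\mathrm{Hom}$ always refers to weight-preserving maps. We regard $M$ as an object of $\mathcal D$.

**Lemma 5.** *If $E\in\mathcal D$ has $E_p=0$ for all $p\ge0$, then $R\mathrm{Hom}_{Y(Q)}(E,M)=0$.*

*Proof.* The exact functor $F\mapsto F_0$, from weight-graded $G$-modules to $G_0$-modules, has right adjoint $I\mapsto\bigoplus_p\mathcal Hom_{G_0}(G_p,I)$, with the $p$-th term in weight $-p$. Condition (C2) says that $M$ is the value of the derived right adjoint on $M_0$. For every weight-graded $Q_+$-module $F$ we therefore have
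$$R\mathrm{Hom}_{Q_+}(F,M)\simeq R\mathrm{Hom}_{G_0}\big((G\otimes^L_{Q_+}F)_0,\ M_0\big).$$
By Lemma 4, $Q_+\simeq k\times G$. So $G\otimes^L_{Q_+}F$ is a direct summand of $F$ in the derived category of weight-graded complexes. Consequently
$$R\mathrm{Hom}_{Q_+}(F,M)=0\quad\text{whenever }F_0=0.\tag{1}$$

Put $Y=Y(Q)$, and resolve $E$ by the relative bar construction, with terms
$$Y\otimes_{Q_+}F^{(m)},\qquad F^{(m)}=\underbrace{Y\otimes_{Q_+}\cdots\otimes_{Q_+}Y}_{m}\otimes_{Q_+}E.$$
By Lemma 1(4), every $F^{(m)}$ lies in negative weights. By Lemma 1(1), the tensor products are derived. Adjunction and (1) give $R\mathrm{Hom}_Y(Y\otimes_{Q_+}F^{(m)},M)=0$.

The bar construction is the homotopy colimit of its finite stages, and each stage is an iterated extension of shifts of these terms. The lemma follows. ∎

**Proposition 6.** *Let*
$$N\langle1\rangle\xrightarrow{\,t\,}N\xrightarrow{\,\mathrm{pr}\,}M$$
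*be a distinguished triangle in $\mathcal D$. Suppose that the derived limit of $N_0\xleftarrow{t}N_{-1}\xleftarrow{t}\cdots$ vanishes. Then $\mathrm{pr}$ has exactly one section in $\mathcal D$.*

*Proof.* For $j\ge1$, Lemma 5 gives
$$R\mathrm{Hom}(M,M\langle j\rangle)=R\mathrm{Hom}(M\langle-j\rangle,M)=0.$$
Hence $R\mathrm{Hom}(M,N\langle j+1\rangle)\to R\mathrm{Hom}(M,N\langle j\rangle)$ is a quasi-isomorphism for all $j\ge1$. Derived limits in $\mathcal D$ are computed weight by weight on underlying complexes. Therefore
$$R\mathrm{Hom}(M,N\langle1\rangle)\simeq R\mathrm{Hom}\big(M,R\varprojlim_j N\langle j\rangle\big)=0.$$
So $\mathrm{pr}$ induces a quasi-isomorphism $R\mathrm{Hom}(M,N)\to R\mathrm{Hom}(M,M)$. ∎

## 4. Proof of Theorem A

### 4.1. The Rees calculus

Give an element of $\mathbf{calc}$ weight equal to its degree. This induces a weight grading on $\mathcal P$ that is preserved by the differential. A generator represented by a bar tree with $r$ vertices has degree equal to its weight minus $r-1$. Thus degree $\le$ weight throughout $\mathcal P$, and elements for which equality holds are closed.

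Put
$$R=\bigoplus_p\tau_{\le p}C^\bullet,\qquad N=\bigoplus_p\tau_{\le p}C_\bullet,$$
with the $p$-th summands in weight $p$.

An operation of weight $a$ either has degree less than $a$, or has degree $a$ and commutes with the Hochschild differential. In both cases it maps a tensor product of truncations $\tau_{\le p_i}$ into $\tau_{\le a+\sum p_i}$. In the first case it induces zero on the top Hochschild cohomology of this truncation.

So $(R,N)$ is a weight-graded $\mathcal P$-algebra, with morphisms of $\mathcal P$-algebras
$$(G,M)\xleftarrow{\ \mathrm{pr}\ }(R,N)\xrightarrow{\ \mathrm{inc}\ }(C^\bullet,C_\bullet).$$
Here $\mathrm{pr}$ takes top Hochschild cohomology, using Lemma 3(2), and $\mathrm{inc}$ is the sum of the inclusions.

The inclusions $N_{p-1}\subset N_p$ define a map $t:N\langle1\rangle\to N$ commuting with all operations. We have $\mathrm{pr}\circ t=0$, and $\mathrm{cone}(t)\to M$ is a quasi-isomorphism.

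Set $(R',N')=\rho(R,N)$. By §2.1, we obtain morphisms of strict calculi
$$(G,M)\xleftarrow{\ \mathrm{pr}\ }(R',N')\xrightarrow{\ \mathrm{inc}\ }\rho(C^\bullet,C_\bullet)$$
and a distinguished triangle $N'\langle1\rangle\to N'\to M$ of weight-graded $Y(R')$-modules.

### 4.2. Cochains

The next lemma is the dg version of [DTT1, Theorem 3].

**Lemma 7.** *The map $Q\to G$ lifts to a morphism $s:Q\to R'$ of weight-graded Gerstenhaber algebras.*

*Proof.* Since $\mathcal A$ is commutative, $G_0=\mathcal A$ and $G_1$ is the sheaf of Hochschild $1$-cocycles, that is, of derivations. Thus $G_0=R_0$ and $G_1\subset R_1$. This embeds $\Xi$, as a graded coalgebra, in the Koszul bar construction of $R$.

It suffices to show that this embedding respects differentials. We can then apply the cobar construction and the inclusion of the Koszul dual cooperad into the bar construction.

Consider the structure operation of $R$ on an $m$-letter monomial of $\Xi$ of weight $a\le1$. Its value has Hochschild degree $a+2-m$. For $m=2$ the value is a Hochschild cocycle, and it equals the product or bracket in $G$. For $m\ge3$ it vanishes unless $m=3$ and $a=1$.

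Modulo shuffles, and with bars separating blocks, the remaining operations are
$$c(v,f,g)=m(v,f,g),\qquad e(v,f\,|\,u)=m(v,f\,|\,u),\qquad m(u\,|\,v\,|\,v'),$$
for functions $f,g$ and derivations $u,v,v'$. Their values are functions, built from the inputs by composition and multiplication. The third is zero because derivations kill $1$. Up to Koszul signs, the other two have the form
$$c(v,f,g)=\lambda_1v(f)g+\lambda_2fv(g),\qquad e(v,f\,|\,u)=\lambda_3\,v(u(f))+\lambda_4\,u(v(f)).$$
The constants depend only on $\varphi$, so we may compute them in an ordinary polynomial ring.

The homotopy Gerstenhaber relation on the block $(v,f,g,h)$ reads
$$\begin{aligned}0&=c(fv,g,h)-c(v,fg,h)+c(v,f,gh)-c(v,f,g)h\\&=-\lambda_1v(f)gh+\lambda_2fg\,v(h).\end{aligned}$$
Hence $c=0$. The relation on $(v,f,g\,|\,u)$ then reduces to
$$\begin{aligned}0&=e(fv,g\,|\,u)-e(v,fg\,|\,u)+e(v,f\,|\,u)g\\&=-\lambda_3u(f)v(g)-(\lambda_3+\lambda_4)v(f)u(g).\end{aligned}$$
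Hence $e=0$, and the two differentials agree on $\Xi$. ∎

By Lemma 4, $s$ splits each triangle $R_{p-1}\to R_p\to G_p$ in the derived category of sheaves. Inductively, it induces isomorphisms $\bigoplus_{q\le p}G_q\simeq R_p$. By Lemma 3(3), $\mathrm{inc}\circ s:Q\to\rho C^\bullet$ is a quasi-isomorphism.

### 4.3. Chains

Through $s$, the triangle $N'\langle1\rangle\to N'\to M$ lies in $\mathcal D$. By Lemma 3,
$$N'_{-j}\simeq\bigoplus_{p\ge j}\Lambda^p\mathbb L[p].$$
This complex has quasi-coherent cohomology sheaves, concentrated in degrees $\le-j$. Its derived sections over any affine therefore have cohomology in degrees $\le-j$. Hence $R\varprojlim_jN'_{-j}=0$. On a point the same degree bound applies directly.

Proposition 6 gives a unique section $M\to N'$ in $\mathcal D$. Represent it by module maps $M\xleftarrow{\sim}\widetilde M\to N'$. We obtain morphisms of sheaves of calculi
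$$(G,M)\xleftarrow{\ \sim\ }(Q,\widetilde M)\longrightarrow\rho(C^\bullet,C_\bullet).\tag{2}$$

The section splits every triangle $N_{p-1}\to N_p\to M_p$. For each $j\ge1$ it therefore gives an isomorphism
$$N_{-j}\oplus\bigoplus_{-j<p\le0}M_p\ \simeq\ N_0=C_\bullet$$
in the derived category. Both $N_{-j}$ and $\bigoplus_{p\le-j}M_p$ have cohomology in degrees $\le-j$. So the chain component of the right arrow in (2) is an isomorphism on cohomology sheaves in degrees $>-j$.

As $j$ is arbitrary, it is a quasi-isomorphism. The cochain component is one by §4.2. This proves Theorem A. ∎

## 5. The chain part of an arbitrary equivalence

Let $U$ be a smooth variety. Write $\mathcal T=\bigoplus_p\Lambda^pT_U[-p]$ and $\Omega=\bigoplus_p\Omega^p_U[p]$, and let $D$ be as in Lemma 2. We show that the chain part of an equivalence of calculi is determined by the preimage of $1$.

**Lemma 8.** *Suppose that $(\mathcal T,\Omega)$ and $\rho(D,C_\bullet(\mathcal O_U))$ are joined by a zigzag of quasi-isomorphisms of sheaves of calculi which induces the identity on $\mathcal H^0(\mathcal T)=\mathcal O_U$. Let $g:\Omega\to C_\bullet(\mathcal O_U)$ be the resulting isomorphism in the derived category of sheaves of $k$-vector spaces, and put*
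$$w=g^{-1}(1)\in\bigoplus_pH^p(U,\Omega^p_U).$$
*Then $\mu\circ g\circ(-\wedge w)=\mathrm{id}_\Omega$.*

*Proof.* Let $(V,W)$ be any sheaf of calculi with $\mathcal H^{<0}(V)=0$ and $\mathcal H^0(V)=\mathcal O_U$. Let $P$ be the rectification of the good truncation of $V$ in total degrees $\le0$. Then $Y_0(P)$ acts on $W$, and $Y_0(P)\simeq k\times\Omega$ by Lemma 1(3).

Acting on a class $x\in\mathbb H^0(U,W)$ therefore defines a morphism $m_x:\Omega\to W$ in the derived category. It is natural for maps of calculi that induce the identity on $\mathcal O_U$. For the Cartan calculus, $m_w=-\wedge w$. Thus $g\circ m_w=m_1$, and it remains to show that $\mu\circ m_1=\mathrm{id}$.

By naturality we may compute $m_1$ in the $\mathcal P$-subalgebra $(\mathcal O_U,C_\bullet(\mathcal O_U))$. The pair $(B,C_\bullet(B))$ is a $\mathcal P$-algebra functorially in the commutative $k$-algebra $B$. Write $\rho(B,C_\bullet(B))=(\rho B,W(B))$ and $\Omega(B)=\bigoplus_q\Omega^q_B[q]$. There are natural chain maps
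$$Y_0(\rho B)\xrightarrow{\ a\ }W(B)\xleftarrow{\ \iota\ }C_\bullet(B)\xrightarrow{\ \mu\ }\Omega(B),\qquad Y_0(\rho B)\xrightarrow{\ a'\ }\Omega(B),$$
where $a$ and $a'$ are given by acting on $1$. We must prove $\mu\iota^{-1}a=a'$ after sheafification.

For polynomial rings this identity holds on cohomology. Indeed, the source is generated by the classes of $i_b$ and $l_b$, and $\mu$ intertwines their actions on Hochschild homology and on forms.

We promote this to a natural homotopy, by an argument in the spirit of functor homology [Pi]. Call a functor from commutative algebras to vector spaces *tensorial* if it is a summand of a direct sum of functors $B\mapsto B^{\otimes r}$. All terms of $Y_0(\rho B)$, $W(B)$ and $C_\bullet(B)$ are tensorial. This is because coinvariants of finite groups and normalized chains are natural summands.

For a tensorial functor $F$, let $F\{q\}$ be the part of $F(k[x_1,\dots,x_q])$ that is multilinear and alternating in the variables. Taking the coefficient of $dx_1\cdots dx_q$ gives a map
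$$\mathrm{Nat}(F,\Omega^q)\longrightarrow F\{q\}^*.\tag{3}$$
We claim that (3) is bijective. It suffices to check this for $F(B)=B^{\otimes r}$. Evaluation on the universal tensor shows that the left side has a basis
$$b_1\otimes\dots\otimes b_r\longmapsto\prod_{j\notin I}b_j\bigwedge_{i\in I}db_i,\qquad I\subset\{1,\dots,r\},\ |I|=q.$$
Under (3), this is dual, up to nonzero scalars, to the standard basis of $F\{q\}=\Lambda^q(k^r)$. The claim follows.

Consequently, for a complex $F$ of tensorial functors, natural homotopy classes of natural chain maps $F\to\Omega(-)$ are classified by $\prod_qH^{-q}(F\{q\})^*$. This group depends only on the cohomology of $F$ on polynomial rings.

Since $\iota$ is a quasi-isomorphism, there is thus a natural map $\mu':W(B)\to\Omega(B)$ with $\mu'\iota$ naturally homotopic to $\mu$. By the computation on polynomial rings, $\mu'a$ is naturally homotopic to $a'$. These homotopies sheafify, which proves the lemma. ∎

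## 6. Proof of Theorem B

We write $\lrcorner$ for contraction and $\cap$ for the cap product. We use the following consequence of [CRV, Theorem 1.1].

> For a smooth variety $U$, put $\gamma=\mathrm{td}(T_U)^{1/2}\in\bigoplus_pH^p(U,\Omega_U^p)$. There is a bijection $I:\mathbb H^*(U,\mathcal T)\to\mathbb H^*(U,D)$ such that
> $$\gamma\wedge\mu\big(I(a)\cap c\big)=a\,\lrcorner\,\big(\gamma\wedge\mu(c)\big)\tag{4}$$
> for all $a\in\mathbb H^*(U,\mathcal T)$ and $c\in\mathbb H^*(U,C_\bullet)$.

Let $\nu$ be a volume form on $U$. Since $c_1(T_U)=0$, we have $\gamma_1=0$ and $\gamma_2=-\mathrm{ch}_2(T_U)/24$.

The map $a\mapsto a\lrcorner\nu$ identifies $H^q(U,\Lambda^pT_U)$ with $H^q(U,\Omega_U^{n-p})$. For $a\in H^q(U,\Lambda^pT_U)$ and $\alpha\in H^p(U,\Omega^p_U)$, a calculation in a local basis gives
$$(a\lrcorner\alpha)\,\nu=\pm\,\alpha\wedge(a\lrcorner\nu),\qquad\text{with sign $+$ when }p=2.\tag{5}$$

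Suppose, for a contradiction, that $G$ and $C^\bullet$ are quasi-isomorphic on $X$.

**Step 1: restriction to $U$.** On $U$, the complex $G_p$ has the single cohomology sheaf $\Lambda^pT_U$, in degree $p$. Truncating each $G_p$ in degree $p$ gives a zigzag of weight-graded Gerstenhaber algebras between $G|_U$ and $\mathcal T$.

With Lemma 2, we obtain a zigzag between $\mathcal T$ and $\rho D$. Let $f:\mathcal T\to D$ be the resulting isomorphism in the derived category.

On cohomology sheaves, $f$ is an automorphism of the Gerstenhaber algebra $\mathcal T$. On $\mathcal O_U$ it preserves the maximal ideal of every stalk, hence the values of functions at closed points. So it is the identity on $\mathcal O_U$. Compatibility with the bracket and the product then makes it the identity on all cohomology sheaves.

**Step 2: extension to chains on $U$.** Let $Q\subset\rho\mathcal T$ be the algebra of §3.1 for the calculus $(\mathcal T,\Omega)$. After applying $\rho$ to the zigzag, we may assume that it joins $Q$ to $\rho D$ through semifree algebras.

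By Lemma 1(2), we can transport the module component of $\rho(D,C_\bullet)$ along this zigzag by restriction and derived extension of scalars. This gives a $Y(Q)$-module $W$ and a zigzag of quasi-isomorphisms of calculi between $(Q,W)$ and $\rho(D,C_\bullet)$. By Step 1, $\mathcal H^*(W)=\Omega$ with its standard operations.

In $\mathcal T$, degree equals weight. So a generator of $Q$ with $m$ letters has degree equal to its weight minus $m-1$. Hence degree $\le$ weight in $Y(Q)$, and elements for which equality holds are closed.

As in §4.1, the direct sum of the good truncations of $W$, now in total degree, is a weight-graded $Y(Q)$-module $N$. It fits into a triangle $N\langle1\rangle\to N\to\Omega$, and $N_{-j}$ is acyclic for $j>n$. Proposition 6 gives a section $\Omega\to N$. Its composite with $N\to W$ is a quasi-isomorphism.

Thus $f$ extends to an equivalence of calculi $(f,g)$ on $U$. Put $w=g^{-1}(1)=\sum_p w_p$. Lemma 8, applied on the zeroth cohomology sheaf, shows that $w_0$ is an invertible function. Hence $w$ is invertible, and
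$$\mu g(\omega)=w^{-1}\wedge\omega,\qquad f(a)\cap g(\omega)=g(a\lrcorner\omega)\tag{6}$$
for all $\omega\in\mathbb H^*(U,\Omega)$ and $a\in\mathbb H^*(U,\mathcal T)$.

**Step 3: the constraint imposed by $X$.** Let $S=X\setminus U$. Since $X$ is Cohen–Macaulay, $R\Gamma_S\mathcal O$ is concentrated in degree $n$. Therefore
$$R\Gamma_S(X,G_p)=R\mathrm{Hom}(\Lambda^p\mathbb L[p],R\Gamma_S\mathcal O)$$
has cohomology in degrees $\ge n+p$. It follows that every class $a\in H^q(U,\Lambda^pT_U)$ with $q\le n-2$ extends to $\mathbb H^{p+q}(X,G_p)$.

Let $\varepsilon:C^\bullet\to\mathcal O$ be the projection to arity zero, and take such a class $a$ with $p\ge1$. The equivalence of cochains is defined on all of $X$. So $\varepsilon f(a)$ is the restriction of a class in $H^{p+q}(X,\mathcal O)$. This group vanishes because $X$ is affine.

On the other hand, $\varepsilon f(a)$ is the $0$-form component of $\mu(f(a)\cap1)$. By (6), this component is $w_0^{-1}(a\lrcorner w_p)$. So $a\lrcorner w_p=0$, and (5) gives
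$$w_p\wedge H^q(U,\Omega_U^{n-p})=0\qquad(p\ge1,\ q\le n-2).$$
Apply this to $\beta$ and to $w_1\wedge\beta\in H^{n-2}(U,\Omega^{n-1}_U)$. We get
$$w_2\wedge\beta=0,\qquad w_1^2\wedge\beta=0.\tag{7}$$

**Step 4: the contradiction.** Put $\theta=w_0\,\gamma\wedge w^{-1}=1+\theta_1+\theta_2+\cdots$. By (7) and $\gamma_1=0$,
$$\theta_1^2\wedge\beta=0,\qquad\theta_2\wedge\beta=\gamma_2\wedge\beta.\tag{8}$$

Define $\pi\in H^{n-3}(U,\Lambda^2T_U)$ by $\pi\lrcorner\nu=\beta$, and put $\pi'=I^{-1}f(\pi)$. Equations (4) and (6) give
$$\theta\wedge(\pi\lrcorner\omega)=\pi'\lrcorner(\theta\wedge\omega)\quad\text{for all }\omega.\tag{9}$$

First take $\omega=\nu$. Since $\theta\wedge\nu=\nu$, we get
$$\pi'\lrcorner\nu=\beta+\theta_1\wedge\beta+\theta_2\wedge\beta.$$
Thus $\pi'=\pi+\pi_1+\pi_0$, where $\pi_1\in H^{n-2}(U,T_U)$ and $\pi_0\in H^{n-1}(U,\mathcal O_U)$ satisfy
$$\pi_1\lrcorner\nu=\theta_1\wedge\beta,\qquad\pi_0\,\nu=\theta_2\wedge\beta.$$

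Now take $\omega=1$ in (9). The left side vanishes, so the $0$-form component of the right side gives
$$\pi\lrcorner\theta_2+\pi_1\lrcorner\theta_1+\pi_0=0.$$
Multiply by $\nu$ and use (5) and (8):
$$0=2\,\theta_2\wedge\beta\pm\theta_1^2\wedge\beta=-\tfrac1{12}\,\mathrm{ch}_2(T_U)\wedge\beta.$$
This contradicts the hypothesis and proves the first assertion of Theorem B.

**Step 5: the example.** Let $X$ be the variety of $3\times3$ matrices of rank at most one. It is the affine cone over $Z=\mathbb P^2\times\mathbb P^2$, embedded by $L=\mathcal O(1,1)$. It is a normal toric variety of dimension $5$, hence Cohen–Macaulay. Its only singular point is the origin.

The projection $\varpi:U\to Z$ is a $\mathbb G_m$-torsor on which $L$ becomes trivial, and $T_U$ is an extension of $\varpi^*T_Z$ by $\mathcal O_U$. Since $\omega_Z=L^{-3}$, the canonical bundle of $U$ is trivial. In particular, $X$ is Gorenstein. If $h_1,h_2$ are the two hyperplane classes, the Euler sequences give
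$$\mathrm{ch}_2(T_U)=\tfrac32\,\varpi^*(h_1^2+h_2^2).$$

Contraction with the Euler vector field gives exact sequences
$$0\to\Omega_Z^p\to(\varpi_*\Omega^p_U)^{\mathbb G_m}\xrightarrow{\ \mathrm{res}\ }\Omega_Z^{p-1}\to0.$$
Their connecting maps are multiplication by $\pm c_1(L)=\pm(h_1+h_2)$. The cohomology of the middle term is a direct summand of $H^*(U,\Omega_U^p)$.

The class $\beta_0=h_1^2-h_1h_2+h_2^2$ satisfies $(h_1+h_2)\beta_0=h_1^3+h_2^3=0$. Hence $\beta_0=\mathrm{res}(\beta)$ for some invariant class $\beta\in H^2(U,\Omega^3_U)$. Finally,
$$\mathrm{res}\big(\mathrm{ch}_2(T_U)\wedge\beta\big)=\tfrac32(h_1^2+h_2^2)\,\beta_0=3\,h_1^2h_2^2\ne0.$$
So $X$ satisfies all the hypotheses of Theorem B. ∎
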